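# Continuous Quantum Criticality and Polynomial-Time State Preparation in a U(1) Lattice Gauge Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-1/2 U(1) quantum link model, equivalent to the detuned PXP chain, has a symmetry-breaking transition that cold-atom simulators locate by adiabatic ramps and finite-size scaling. This procedure assumes that the transition is continuous and that the ramp can remain adiabatic as the system grows. Here we prove both statements. At every mass, the gap of an open chain with an odd number $L$ of links is at least of order $L^{-7}$, so a ramp from the $|\mathbb Z_2\rangle$ state reaches the ground state in polynomial time. The electric field converges to its infinite-size value at a polynomial rate, uniformly across the transition, and this value is Hölder continuous in the mass. The gap closes only on a nonempty compact critical set, where the order parameter vanishes and correlations decay no faster than a power law. The proof uses neither integrability nor a small parameter.

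---

Lattice gauge theories (LGTs) can now be realized with ultracold atoms, and the spin-1/2 U(1) quantum link model is a standard test case [1–3]. Raising its matter mass $m$ relative to the coupling $\tilde t$ produces a spontaneous electric field. Wang *et al.* [2] ramped a $|\mathbb Z_2\rangle$ state into the transition region in chains of $L=5,7,9$ links. Assuming Ising exponents, they located the transition at $m/\tilde t=0.59(8)$. They also observed that $|\mathbb Z_2\rangle$ thermalizes only near this point, as predicted in Ref. [4].

What is known about this transition at large $L$ comes from numerics and field theory, which give an Ising point at $m/\tilde t\approx0.655$ [5–7]. Later studies of the dynamics take this picture as input [8]. Rigorous methods cover large $|m|$ [9], a frustration-free relative of the chain [10], or individual gapped couplings for which a finite-size certificate can be computed [11]. None of them reaches a critical point. To our knowledge, neither a jump of the order parameter nor an exponentially small gap along the ramp has been excluded by a proof.

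In this work, we exclude both for the Hamiltonian and boundary conditions of Ref. [2], and we classify the ground state at every mass.

After Gauss's law is used to eliminate the matter field, the Hamiltonian is, up to a constant,

$$
\hat H=\tilde t\sum_{j=1}^{L}\hat P_{j-1}\hat X_j\hat P_{j+1}-2m\sum_{j=1}^L\hat n_j. \tag{1}
$$

Here $\hat n_j=\hat S^z_j+\frac12$ on link $j$, $\hat P_j=1-\hat n_j$, $n_0=n_{L+1}=0$, and physical states obey $n_jn_{j+1}=0$. The length $L$ is odd, and $|\mathbb Z_2\rangle$ has all odd links occupied. The order parameter is the averaged electric field $\bar E=L^{-1}\sum_j(-1)^{j+1}\hat S^z_j$. We write $\langle\cdot\rangle_L$ for the ground-state average and $\gamma_L$ for the gap, and set $\tilde t=1$.

**Theorem.** *There is a function $M(m)\ge0$ with the following properties. For every $m_0$ there are constants $c,C,\theta>0$ such that, for $|m|\le m_0$ and all odd $L\ge3$:*

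*(i) $\gamma_L\ge cL^{-7}$.*

*(ii) $\langle(\bar E-M)^2\rangle_L\le CL^{-\theta}$. The function $M$ is Hölder continuous, and the ground-state energy density is continuously differentiable.*

*(iii) The mass axis is the disjoint union of open sets $\mathcal O,\mathcal D$ and a nonempty compact set $\mathcal K\subset[-1.1,2]$.*

- *On the ordered set $\mathcal O\supset(2,\infty)$, we have $M>0$ and $\inf_L\gamma_L>0$.*
- *On the disordered set $\mathcal D\supset(-\infty,-1.1)$, we have $\inf_L\gamma_L>0$ and $\langle\bar E^2\rangle_L=O(1/L)$, locally uniformly in $m$.*
- *On the critical set $\mathcal K$, we have $M=0$ and $\gamma_L\le CL^{-1/7}\log L$. For large $L$, the connected imaginary-time correlation of the electric field is at least $cL^{-14}$ at some space-time separation exceeding $cL^{1/7}$.*

Every transition of the model is therefore continuous. The theorem also has three consequences for an ideal simulator.

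First, starting from $|\mathbb Z_2\rangle$, a piecewise linear ramp of duration $CL^{23}/\epsilon$ prepares the ground state at any target mass with error $\epsilon$, even if it crosses the transition.

Second, a chain of size polynomial in $1/\epsilon$ measures the infinite-size order parameter to accuracy $\epsilon$, however close the mass is to criticality.

Third, finite-size scaling finds the critical set without any assumption about the universality class. Indeed, $L^{1/8}\langle|\bar E|\rangle_L$ tends to infinity on $\mathcal O$ and to zero on $\mathcal D$, locally uniformly. Any bounded sequence of crossing points whose heights stay away from zero and infinity must therefore approach $\mathcal K$.

The proof treats the imaginary-time history of the electric field as a random two-coloring of the plane. The closest earlier results concern classical models. Georgii and Higuchi showed that the hard-square gas has at most two phases [12]. Duminil-Copin, Sidoravicius and Tassion developed a renormalization of crossing probabilities for the random-cluster model [13,14], which our Lemmas 2–4 adapt. That theory, like the general crossing theorem of Ref. [15], assumes symmetry under a quarter turn, which a quantum chain lacks.

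Our new step is to control the unknown ratio between time and length scales using reflections alone (Lemmas 1 and 5). The same step gives the polynomial gap. Reflecting an extremal path is an idea of Russo, later developed for dependent models [16]. We also use disagreement percolation [17] and a boundary-layer argument in the spirit of Ref. [18].

In summary, the critical behavior probed in Ref. [2] belongs to a continuous transition, and the ramp protocol remains efficient at all sizes. Our exponents are far from optimal, since the critical gap is expected to scale as $1/L$. We do not prove that $\mathcal K$ is a single point, derive the Ising exponents, or sharpen the numerical critical mass. Real-time thermalization after a quench is also not addressed.

---

# METHODS AND SUPPLEMENTARY MATERIALS

Constants $c,C>0$ may change from line to line. They depend only on $m_0$ unless stated otherwise. Widths are rounded to the required parity.

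## Path Integral

**Measure.** Conjugation by $\prod_j(-1)^{\hat n_j}$ reverses the sign of $\tilde t$. Expanding $e^{-\beta\hat H}$ then gives a positive measure on histories $n_j(s)$, as for the quantum Ising chain [19]. A history obeying the constraint has weight $\exp(2m\sum_j\int n_j\,ds)$, times $ds$ for each flip.

Draw time vertically. Call $\{j\}\times\mathbb R$ a *column* and its points *sites*, and color the sites by

$$\sigma(j,s)=(-1)^{j+1}(2n_j(s)-1).$$

The constraint says that $\sigma$ on an odd column never exceeds $\sigma$ on the adjacent even columns. A vacant even column is a *$+$ wall*, and a vacant odd column is a *$-$ wall*.

The ground state of Eq. (1) is described by the stationary measure $\mathbb P_L$ between $+$ walls at $0$ and $L+1$. This is a reversible Markov process whose slowest relaxation rate is $\gamma_L$.

The weights are invariant under time translations, time reflection and even space translations. They are also invariant under a unit translation, or a reflection in a half-integer vertical line, combined with $\sigma\to-\sigma$. Every statement below therefore has a version with the colors exchanged.

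**Paths.** A *$+$ path* consists of horizontal and vertical edges, has $\sigma=+$ at all its sites, and has its vertical edges on even columns. A *$-$ path* is defined likewise with odd columns. No connections are lost by this convention, because an occupied site has two neighbors of its own color.

The usual planar duality holds. A polygon with four marked arcs contains either a $+$ path between two opposite arcs or a $-$ path between the other two.

**Basic tools.** A measure is *Gibbs in* a set $U$ of sites if its conditional law in $U$ is given by the weights above. This law depends only on the boundary of $U$, meaning the endpoints of its time intervals and its horizontally adjacent sites.

(P1) *Comparison.* Discretize time with step $\delta$. The matrix $\begin{pmatrix}1&\delta\\ \delta&1\end{pmatrix}$ on a time step is ferromagnetic, and allowed colorings are closed under pointwise maximum and minimum. Hence the FKG inequality holds, and the law increases with the boundary values [20]. Both facts survive $\delta\to0$. In particular:

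> If $\mu,\nu$ are Gibbs in $U$, and each boundary point of $U$ is surely $+$ under $\mu$ or surely $-$ under $\nu$, then $\mu$ dominates $\nu$ in $U$.

We often apply this after *revealing* an extremal path, such as a lowest crossing, together with the sites on its outer side. The measure remains Gibbs in the unrevealed region.

(P2) *Finite energy.* A box of fixed size has a prescribed constant color with probability at least $c$, given the configuration outside a slightly larger box. Strips and half-strips thus have unique Gibbs measures. In a vertical strip of fixed width, end conditions change probabilities away from the ends by at most a factor independent of the height.

(P3) *Disagreement* [17]. Let $\sigma,\sigma'$ be independent and Gibbs in $U$. The sign of $\sigma-\sigma'$ is constant on each connected component of $\{\sigma\ne\sigma'\}$, by the constraint and the absence of simultaneous flips. Exchanging the two copies on bounded components contained in $U$ preserves the joint weight.

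It follows that their laws on a set differ, in total variation, by at most the probability that a disagreement path joins that set to the boundary. For two copies of $\mathbb P_L$, the same exchange gives

$$
\operatorname{Cov}(\sigma_u,\sigma_v)=2\,\mathbb P(u\text{ and }v\text{ are joined by a disagreement path}). \tag{S1}
$$

**Aspect ratio and tension.** Consider a rectangle of even width $a$ and height $b$, with $-$ walls on its sides and $+$ on its top and bottom. Let $f(a,b)$ be the probability of a vertical $+$ crossing. Then $1-f(a,b)$ is the probability of a horizontal $-$ crossing.

By (P1), $f$ increases in $a$, decreases in $b$, and satisfies $f(a,b+b')\le f(a,b)f(a,b')$. As a function of $b$, it goes continuously from $1$ to $0$. Let $b(a)$ be the smallest solution of $f(a,b)=1/2$; it is nondecreasing in $a$. Define

$$
\tau(a)=\lim_{b\to\infty}\frac{-\log f(a,b)}{b}\ \ge\ \frac{\log 2}{b(a)},\qquad \tau=\inf_a\tau(a). \tag{S2}
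$$

Equivalently, $\tau(a)$ is the decay rate of the probability of a long vertical $-$ path between $+$ walls at distance $a$.

Property (P1) also gives a *gluing rule*. Suppose that two horizontal $+$ crossings of the rectangle have been revealed from outside. They are then joined by a $+$ path with conditional probability at least $f(a,b)$. Two vertical $-$ crossings revealed from outside are joined with probability at least $1-f(a,b)$.

## Crossing Estimates

**Growth away from a wall.** Take the half-strip $[0,\infty)\times[0,T]$, with a $+$ wall on the left and $-$ on the top and bottom. Let $\rho(d,T)$ be the probability that a $+$ path joins the wall to column $d$.

Similarly, take an upward half-strip of even width $T$ between $-$ walls, with $+$ at time $0$. Let $\rho'(d,T)$ be the probability that a $+$ path joins the bottom to time $d$. Applying (P1) in successive windows gives

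$$
1-\rho(d,kT)\le[1-\rho(d,T)]^k, \tag{S3}
$$

and the same bound for $\rho'$.

**Lemma 1.** *Let $d\ge8$ be a multiple of $4$. If $\rho(d,T)\ge4/5$, then $\rho(3d/2,15T)\ge4/5$. The same holds for $\rho'$.*

*Proof for $\rho$.* Use a half-strip of height $3T$. With probability at least $(4/5)^2$, both its first and last thirds contain a $+$ path from the wall to column $d$. Reveal the lowest such path $\Gamma_1$ in the first third and the highest such path $\Gamma_2$ in the last. Stop them on reaching column $d$, at times $s_1\le T$ and $s_2\ge2T$. Call the conditional measure $\mu$.

Define a reference measure $\nu$ on $\mathbb Z\times[0,3T]$ as follows.

- The top and bottom are $+$ for $j\le d$ and $-$ for $j\ge d+1$.
- At times outside $(s_1,s_2)$, column $d$ is $+$ and column $d+1$ is $-$.

Let $A_+$ be the event that a $+$ path joins the $+$ boundary to column $3d/2$. Let $A_-$ be the event that a $-$ path joins the $-$ boundary to column $d/2+1$. Reflection in $j=d+\frac12$ gives $\nu(A_-)=\nu(A_+)$.

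If $A_-$ fails, duality gives a $+$ path in $\{j\ge d/2\}$ joining the lower and upper parts of the $+$ boundary. Reveal the leftmost such path. To its right, compare $\nu$ with the half-strip $[d/2,\infty)\times[T,2T]$. By (P1), the path is connected to column $3d/2$ with conditional probability at least $4/5$. Thus

$$
\nu(A_+)\ge\tfrac45[1-\nu(A_-)],\qquad\text{and so}\qquad \nu(A_+)\ge\tfrac49. \tag{S4}
$$

Let $U$ consist of the sites between $\Gamma_1$ and $\Gamma_2$, together with the sites in $\{j>d\}$ that are free under $\nu$. Each boundary point of $U$ lies on the wall, lies on $\Gamma_1\cup\Gamma_2$, or is surely $-$ under $\nu$. Hence $\mu$ dominates $\nu$ in $U$.

The last portion in $U$ of a path realizing $A_+$ starts on the wall or on $\Gamma_1\cup\Gamma_2$. Therefore

$$\rho(3d/2,3T)\ge(4/5)^2(4/9)=64/225.$$

Since $(161/225)^5<1/5$, Eq. (S3) finishes the proof.

*Proof for $\rho'$.* Place the $-$ walls at $1$ and $3T+1$. Reveal the leftmost and rightmost paths to time $d$ in the two outer thirds. They end at even columns $x_1\le T$ and $x_2\ge2T+2$. Now define $\nu$ as follows.

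- Before time $d$ there are $+$ walls at $2$ and $3T$. After time $d$ there are $-$ walls at $1$ and $3T+1$.
- Columns $j<x_1$ and $j>x_2$ are cut at time $d$, with $+$ on the lower end and $-$ on the upper end.
- The sites $(x_1,d)$ and $(x_2,d)$ are $+$.

Let $A_+$ and $A_-$ mean that the $+$ boundary is joined to time $3d/2$, and that the $-$ boundary is joined to time $d/2$, respectively.

Let $\nu'$ be the image of $\nu$ under reflection in time $d$, a unit shift to the right, and color exchange. Under $\nu'$, the upper walls are at $3$ and $3T+1$, and the upper ends at time $d$ are $-$ for $j\le x_1+1$ and $j\ge x_2+1$. The site $(x_1+1,d)$ is $-$ as seen from both sides.

Every other boundary point of the common free region is surely $+$ under $\nu$. So $\nu$ dominates $\nu'$ there, which gives $\nu(A_-)\le\nu(A_+)$. This inequality is all that Eq. (S4) needs. The remaining steps are unchanged, with space and time interchanged. ∎

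We iterate Lemma 1, rounding $d$ down to a multiple of $4$ each time. The quantity $d-4$ grows by a factor of at least $3/2$, and $15<(3/2)^7$. Also, (P1) gives $\rho(d,T)\le1-f(d,T)$ and $\rho'(d,T)\le f(T,d)$. Together with Eq. (S3), this yields, for $d\ge8$ and $\lambda\ge1$,

$$
\begin{aligned}
\rho(d,T)\ge p&\ \Longrightarrow\ b(\lambda d)\le C_p\lambda^7T,\\
\rho'(d,T)\ge p&\ \Longrightarrow\ b(C_p\lambda^7T)\ge\lambda d,
\end{aligned}\tag{S5}
$$

where $C_p$ depends only on $p>0$. Finite energy supplies both hypotheses at a fixed scale. Hence

$$
ca^{1/7}\le b(a)\le Ca^7. \tag{S6}
$$

**From horizontal to vertical paths.** A *band* of width $a$ consists of the columns strictly between two odd columns at distance $a$.

An *arm* from a time interval $I$ is a $+$ path from the first to the last column of the band, starting at a time in $I$. We prolong it horizontally to the two bounding lines, without restricting the colors there. A *bridge* over $I$ is a $+$ path in the band joining two sites of the first column on opposite sides of $I$. By planarity, bridges over consecutive intervals contain a path spanning all those intervals.

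**Lemma 2.** *Let $\mu$ be Gibbs in the band, FKG and time-translation invariant, and put $w=b(a)/7$. If an arm from $[0,w]$ has probability $p$, then a bridge over $[0,w]$ has probability at least $p^4/8$.*

*Proof.* Arms from both $[-w,0]$ and $[w,2w]$ exist with probability at least $p^2$. Reveal the lowest arm $\Gamma_1$ from the first interval and the highest arm $\Gamma_2$ from the second. One of the following two cases has probability at least $p^2/2$.

*Case 1: their time ranges are disjoint.* Then $\Gamma_1$ stays below time $2w$ and $\Gamma_2$ stays above time $-w$. Translate these two increasing events by $2w$ and $-2w$, and apply FKG. With probability at least $p^4/4$, there is an arm from $[w,2w]$ staying below $4w$ and an arm from $[-w,0]$ staying above $-3w$.

If these arms meet, they form a bridge. Otherwise both lie between times $-3w$ and $4w$. Reveal the extremal such arms in this rectangle. The gluing rule joins them with probability at least $f(a,7w)=1/2$, which gives the claim.

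*Case 2: their time ranges overlap.* We may assume that the arms are disjoint. Let $S$ be the open corridor between them. Let $q$ be the conditional probability of a $-$ path along $S$, from its left end to its right end. Absence of such a path gives a bridge, so it suffices to prove $q\le1/2$.

Some horizontal segment $J$ inside $S$ joins $\Gamma_1$ to $\Gamma_2$. It splits $S$ into parts $S_0$ and $S_1$ adjoining the left and right ends. Let $R$ be reflection in the line of $J$, and let $D$ be the component of $S\cap RS$ containing $J$. This is a simply connected polygon, which $J$ splits into $D_0\subset S_0\cap RS_1$ and $RD_0$. In particular, $D$ stays away from the ends of both corridors.

One arc $g_0$ of $\partial D\cap S$ separates $D$ from the left end of $S$, and it borders $D_0$. The corresponding arc $g_1$ for the right end borders $RD_0$. The arc $Rg_1$ borders $D_0$ and is disjoint from $g_0$, because it lies on $\partial S$. Since $R$ reverses orientation, the four arcs occur around $D$ in the order $g_0,Rg_1,g_1,Rg_0$.

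Every path along $S$ crosses $D$ from $g_0$ to $g_1$. Consequently,

$$
\alpha\cap R\beta\cap D\ne\varnothing\quad\text{for all paths }\alpha,\beta\text{ along }S. \tag{S7}
$$

To exchange colors, let $\varphi$ be $R$ followed by a unit shift to the right. Write $e=(\frac12,0)$. A site of $S$ remains in $S$ when shifted by $\pm e$. For lattice paths $\alpha,\beta$, we can therefore apply Eq. (S7) to $\alpha$ and $\beta+e$, adjusted at its ends. It shows that $\alpha$ and $\varphi\beta$ share a site of

$$U=\{\text{sites }u\in S\cap\varphi S:\ u-e\in D\}.$$

The shift by $-e$ maps neighboring sites of $S\cap\varphi S$ into the same component of $S\cap RS$. Since $D$ avoids the ends, every boundary point of $U$ lies on $\Gamma_1\cup\Gamma_2$ or on $\varphi(\Gamma_1\cup\Gamma_2)$.

Let $\sigma$ have the conditional law in $S$, and let $\sigma'$ have its color-exchanged image under $\varphi$. By (P1), they can be coupled with $\sigma\ge\sigma'$ on $U$. A $-$ path along $S$ in $\sigma$ and a $+$ path along $\varphi S$ in $\sigma'$ are then incompatible. Each has probability $q$, so $q\le1/2$. ∎

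**Finite-size correction to the tension.** We next bound the cost of moving the walls closer together.

**Lemma 3.** *For large $a$ and an absolute constant $C$,*

$$
\tau(a)\le\tau+C\sum_{k\ge0}\frac1{b(2^ka/16)}. \tag{S8}
$$

*Proof.* First consider a strip between a $+$ wall and a $-$ wall. Take a band of width $h$ in its middle third, and put $w=b(h-2)/7$.

If a $+$ bridge over $[0,w]$ has probability less than $1/2$, duality gives a $-$ arm across the inner band of width $h-2$ with probability more than $1/2$. By Lemma 2, a $-$ bridge then has probability at least $1/128$.

By FKG, one color therefore crosses the middle third vertically, over time $T$, with probability at least $128^{-\lceil T/w\rceil}$. Reflection in the center of the strip gives the same bound for the other color.

Now take $+$ walls at $0$ and $a$. We ignore factors $e^{o(T)}$, and hence end conditions. A vertical $-$ crossing has probability $e^{-\tau(a)T}$.

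1. Reveal the leftmost such crossing. To its right, compare with a strip having a $-$ wall at $1$. The event $F_1$ that a $-$ crossing lies in $\{j\ge a/3\}$ thus has probability at least $e^{-\tau(a)T-CT/b(a/10)}$.

2. Condition on the columns $j\ge a/3$, and compare with a strip having a $-$ wall at $a/3$. The event $F_2$ of a vertical $+$ crossing in $[a/9,2a/9]$ has conditional probability at least $e^{-CT/b(a/10)}$.

3. Conversely, reveal the leftmost crossing realizing $F_2$. Given it, $F_1$ has probability at most $e^{-\tau(0.9a)T}$.

Comparing the two bounds on $\mathbb P(F_1\cap F_2)$ gives $\tau(0.9a)\le\tau(a)+C/b(a/10)$. Seven steps give $\tau(a)\le\tau(2a)+C/b(a/16)$. Summing over dyadic scales proves Eq. (S8). ∎

**Circuits.** For $a$ a multiple of $8$, write $b=b(a)$ and set

$$Q_a=[-\tfrac a2,\tfrac a2]\times[-3b,3b],\qquad Q'_a=(-\tfrac a4,\tfrac a4)\times(-b,b).$$

For $+$ circuits, both rectangles are shifted by one column.

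**Lemma 4.** *Under any boundary condition, $Q_a$ contains a circuit of a prescribed color around $Q'_a$ with probability at least $\frac1{64}e^{-20b\,\tau(a/4)}$.*

*Proof.* In a box of size $(a/4)\times6b$ with $+$ boundary, let $h$ be the probability of a vertical $-$ crossing of the middle $4b$.

Divide a strip between $+$ walls at distance $a/4$ into $N$ periods. Each period is a long block of height $4b$ followed by a short block of height $b$. All long blocks have vertical $-$ crossings with probability at least $e^{-5Nb\tau(a/4)-o(N)}$. Given everything outside it, each short block has a horizontal $+$ crossing with probability at least $1-f(a/4,b)\ge1/2$.

Conversely, for every second long block, reveal the outermost $+$ crossings of its two neighboring short blocks. The enclosed cells are conditionally independent. By (P1), each contains the required $-$ crossing with probability at most $h$. Letting $N\to\infty$ gives $h\ge\frac14e^{-10b\tau(a/4)}$.

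With probability at least $h^2$, the left and right quarters of $Q_a$ both contain $-$ paths from time $-2b$ to $2b$. Reveal the outermost ones. Glue them within $[b,2b]$ and within $[-2b,-b]$, each time with probability at least $1/2$. The result contains a circuit. ∎

**Choice of scales.** Lemmas 3 and 4 combine at scales where $b(\cdot)$ varies regularly. We find such scales by the method of Pólya peaks.

**Lemma 5.** *There are dyadic scales $a_1<a_2<\cdots$ with $a_1\le C$, $a_{k+1}\le Ca_k$ and $Q_{a_k}\subset Q'_{a_{k+1}}$. The sequence continues as long as $\tau b(a_k)\le1$. At every scale satisfying this inequality, the circuits of Lemma 4 have probability at least $c$ under any boundary condition.*

*Proof.* Call $a$ *$K$-regular* if

$$K^{-1}\lambda^{1/7}\le b(\lambda a)/b(a)\le K\lambda^7\quad\text{for all dyadic }\lambda\ge1.$$

By Eq. (S6), a fixed large scale is regular for some $K$.

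Given a $K$-regular scale $a$, put $\omega(y)=\min(y^{14},y^{1/14})$ and fix a large dyadic $N$. Let $\lambda_*$ minimize $b(\lambda a)/\omega(\lambda/N)$ over dyadic $\lambda\ge1$. Comparison with $\lambda=N$ gives

$$N^{1/2}K^{-1/14}\le\lambda_*\le(K^2N^7)^{14}.$$

Choose $N=N(K)$ so that $\lambda_*\ge\max\{64,(4K)^7\}$, and set $a'=\lambda_*a$. Then $Q_a\subset Q'_{a'}$.

Since $\omega(yy')\ge\omega(y)\omega(y')$, minimality gives $b(\lambda a')\ge\omega(\lambda)b(a')$ for all dyadic $\lambda\ge1/64$. Lemma 3 therefore yields

$$\tau(a'/4)\le\tau+C/b(a')$$

with an absolute $C$. If $\tau b(a')\le1$, Lemma 4 gives circuits with an absolute probability $c$.

By (P1), these circuits imply $\rho(a'/4,6b(a'))\ge c$ and $\rho'(b(a'),a')\ge c$. Equation (S5) then shows that $a'$ is regular with an absolute constant, independent of $K$. The construction can thus be repeated without loss in the constants. ∎

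## Proof of the Theorem

**Lower bound on the gap.** Start two independent copies of the ground-state process from arbitrary configurations. A disagreement path from time $0$ to time $T$ gives a vertical $-$ crossing in one copy. By (P3), their laws at time $T$ differ by at most $2f(L+1,T)$. Hence

$$
\gamma_L\ge\tau(L+1)\ge\max\{\tau,\ cL^{-7}\}, \tag{S9}
$$

by Eqs. (S2) and (S6). This proves (i).

**A bound uniform in the mass.** Let $\mu_n^\pm$ be the measures in $\Lambda_n=[-n,n]^2$ with constant boundary color. Let $\mu^\pm$ be their monotone limits, and define

$$4M=\mu^+(\sigma(0,0))+\mu^+(\sigma(1,0))=\mu^+(\sigma(0,0))-\mu^-(\sigma(0,0)).$$

Since $\mu^+$ dominates $\mu^-$, we have $M\ge0$, with equality exactly when $\mu^+=\mu^-$.

Let $B$ be either a $-$ bridge over an interval of length $w$, or a $-$ connection between two given sites of one column at time distance $w$. Between $+$ walls at distance $a$, FKG applied to consecutive translates gives $\mathbb P(B)\le e^{-\tau(a)w}$. Letting $a\to\infty$ gives $\mu^+(B)\le e^{-\tau w}$. This has two consequences.

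- If $u,v$ are at time distance $h$, reflect in the time of $v$ and apply FKG. A $-$ connection between them has probability at most $e^{-\tau h}$.
- By Lemma 2, a $-$ arm across a band of width $a$, from a given interval of length $w=b(a)/7$, has probability at most $(8e^{-\tau w})^{1/4}$.

Summing over endpoints and intervals and using Eq. (S6), we obtain

$$
\mu^+(\Lambda_n\text{ contains a }-\text{ path of diameter}\ge n/2)\le Cn^2e^{-c\tau n^{1/7}}. \tag{S10}
$$

We claim that, for all $|m|\le m_0$,

$$
\mu^+(\text{no }+\text{ circuit in }\Lambda_n\text{ surrounds }\Lambda_1)\le Cn^{-c}. \tag{S11}
$$

If $\tau>n^{-1/14}$, this follows from Eq. (S10) and duality. Otherwise, Lemma 5 and Eq. (S6) provide $c\log n$ nested annuli in $\Lambda_n$. Each contains a $+$ circuit with probability at least $c$, given the outer ones. This proves Eq. (S11).

**Convergence and continuity.** Revealing the outermost circuit in Eq. (S11) shows that the one-point functions of $\mu_n^+$ and $\mu^+$ on $\Lambda_1$ differ by at most $Cn^{-c}$.

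In a translate of $\Lambda_n$ inside the chain, $\mathbb P_L$ dominates $\mu^+$. It is dominated there by the translate of $\mu_n^+$, even after conditioning on the outside. Its one-point functions at the center are thus within $Cn^{-c}$ of those of $\mu^+$. Covariances between the centers of disjoint such boxes lie in $[0,Cn^{-c}]$. Taking $n=\lfloor\sqrt L\rfloor$ gives $\langle(\bar E-M)^2\rangle_L\le CL^{-\theta}$.

First-order perturbation theory and Eq. (S9) give $|\partial_m\langle\bar E\rangle_L|\le CL/\gamma_L\le CL^8$. Therefore

$$|M(m)-M(m')|\le CL^{-\theta/2}+CL^8|m-m'|.$$

Optimizing over $L$ proves Hölder continuity.

The density $L^{-1}\sum_j\langle\hat n_j\rangle_L$ also converges uniformly. By the Hellmann–Feynman formula, the energy density is continuously differentiable. This proves (ii).

**The ordered set.** Put $\mathcal O=\{M>0\}$, which is open by continuity. If $\tau=0$, Lemma 5 gives arbitrarily large $-$ circuits, $\mu^+$-almost surely. Revealing them shows $\mu^+\le\mu^-$, so $M=0$. Hence $\tau>0$ on $\mathcal O$, and Eq. (S9) gives a uniform gap.

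**The disordered set.** Under $\mu_n^+\otimes\mu_n^-$, let $\psi_n$ be the probability that $\{\sigma>\sigma'\}$ connects $\Lambda_1$ to $\partial\Lambda_n$. Define

$$\mathcal D=\{m:\ n\psi_n<c_0\text{ for some }n\ge2\},$$

where $c_0$ is a small absolute constant. This set is open because $\psi_n$ is continuous in $m$. In the rest of this argument, constants may depend on $m\in\mathcal D$, locally uniformly.

A disagreement path from $\Lambda_n$ to $\partial\Lambda_{4n}$ visits one of $O(n)$ unit boxes on $\partial\Lambda_{2n}$. By (P1), it has probability $O(n\psi_n)$ under any pair of boundary conditions. A path of diameter $r$ crosses a chain of order $r/n$ such annuli in disjoint boxes, and the number of possible chains is exponential in $r/n$. For small $c_0$, disagreement paths away from the walls therefore have exponential tails. By (P3), $M=0$, and boundary effects on one-point functions decay exponentially.

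Now consider a half-annulus of size $N$ at a $+$ wall, and put $r=\log^2N$. Under any outer boundary conditions, the following two events have probability tending to one.

- No disagreement path of diameter $r$ in its middle part reaches distance $2r$ from the wall.
- In each time window of length $\sqrt N$, both copies have a $+$ path from the wall to distance $3r$. This follows from Lemma 1 and Eq. (S3).

A disagreement path is $-$ throughout in one of the copies, so it cannot cross the $+$ paths of that copy. The half-annulus is thus crossed with vanishing probability.

Repeating the chain count at a fixed large $N$ gives exponential tails in the whole strip, uniformly in large $L$. By (P3), the gap is bounded below and the covariances are summable. Hence $\langle\bar E^2\rangle_L=O(1/L)$.

**The critical set.** Let $\mathcal K$ be the complement of $\mathcal O\cup\mathcal D$. On $\mathcal K$, we have $M=0$ and $\psi_n\ge c_0/n$ for all $n\ge2$.

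We also have $\tau=0$. Otherwise, since $\mu^+=\mu^-$, Eq. (S10) would rule out long paths of both colors in $\Lambda_n$, contradicting duality.

For large $L$, choose a scale $a\in[cL,L/2]$ from Lemma 5, and center $Q_a$ in the chain. By Eq. (S6), $Q_a\subset\Lambda_n$ for some $n\le CL^7$. Take independent copies $\sigma,\sigma'$ of $\mathbb P_L$. With probability at least $c$, they contain a $+$ circuit and a $-$ circuit around $Q'_a$, respectively.

Given the outermost circuits, (P1) shows that $\{\sigma>\sigma'\}$ connects $\Lambda_1$ to within distance $2$ of $\partial Q'_a$ with probability at least $\psi_n$. One of $O(n)$ unit boxes is therefore reached with probability at least $c/n^2$. By FKG for $(\sigma,-\sigma')$ and (P2), filling this box and $\Lambda_1$ with disagreement costs only a constant factor. Equation (S1) gives

$$
\operatorname{Cov}\big(\sigma(0,0),\sigma(x,s)\big)\ge cL^{-14} \tag{S12}
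$$

at some point with $|x|\ge cL$ or $|s|\ge cL^{1/7}$.

We compare this with exponential clustering [21, Theorem 2]. For a bounded finite-range interaction with a unique ground state and gap at least $\gamma\le1$, that theorem and the spectral theorem bound the covariance by $Ce^{-c\gamma\max(|x|,|s|)}$.

To apply it on the full tensor-product space, add the commuting penalty $(4|m|+1)\sum_j\hat n_j\hat n_{j+1}$ to Eq. (1). A run of adjacent occupied links is frozen, and emptying it lowers the energy expectation by at least $1$. The ground state is thus unchanged, and the gap is at least $\min(\gamma_L,1)$. Equation (S12) now forces $\gamma_L\le CL^{-1/7}\log L$.

**Location of the critical set.** The interfaces between the colors are the world lines of the charges. Up to a constant, they carry weight $e^{-m}$ per unit vertical length and $ds$ per flip.

Erase an outermost contour and shift the contours inside it by one column. The shifted contours remain within the erased one and form an allowed history. For a given contour, this map is injective. The probability density of that contour is therefore at most its own weight.

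A vertical $-$ crossing of $[0,T]$ lies inside an outermost contour. Follow this contour upward from one of its $L+1$ possible positions at time $0$. Each flip moves it left or right, and the last flip occurs after vertical length $u\ge2T$. Summing over the number $k$ of flips bounds the crossing probability by

$$(L+1)\int_{2T}^\infty\sum_{k\ge1}\frac{2^ku^{k-1}}{(k-1)!}\,e^{-mu}\,du.$$

For $m>2$, this gives $\tau\ge2(m-2)>0$. As shown above, $M=0$ implies $\tau=0$, so $m\in\mathcal O$.

For $m<-1.1$, take independent copies in two strips with vacant walls. A disagreement path is covered by a chain of distinct occupied intervals, with consecutive intervals overlapping in time on adjacent columns. Erasing these intervals bounds their joint density by $\prod_ie^{-2|m|\ell_i}$, where the $\ell_i$ are their lengths.

Put $\kappa=2.2<2|m|$. Such chains, weighted by $e^{(2|m|-\kappa)\sum_i\ell_i}$, are counted from above by the kernel $2(\ell+\ell')e^{-\kappa\ell'}d\ell'$. This kernel has the positive eigenfunction $\ell+\sqrt2/\kappa$, with eigenvalue $2(1+\sqrt2)/\kappa^2<1$. Disagreement paths therefore have exponential tails in both space and time. This gives $M=0$ and excludes Eq. (S12), so $m\in\mathcal D$.

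The sets $\mathcal O$ and $\mathcal D$ are disjoint, open and nonempty. Since the real line is connected, $\mathcal K$ is nonempty. It is closed and lies in $[-1.1,2]$, which completes (iii). ∎

**Adiabatic preparation.** Restore $\tilde t$. At mass $3\tilde t$, raise the coupling linearly from zero, where $|\mathbb Z_2\rangle$ is the ground state, to $\tilde t$. The contour bound and Eq. (S9) keep the gap at least $2\tilde t$. Then change the mass linearly to its target, with the gap bounded by (i).

Consider a linear ramp of duration $T$ that changes $\hat H$ by an operator of norm $h$, with a nondegenerate ground state and gap at least $\gamma$. The error in the ground-state projector is at most $(2h/\gamma^2+7h^2/\gamma^3)/T$ [22, Theorem 3]. Here $h\le C\tilde tL$ and $\gamma\ge c\tilde tL^{-7}$, so $T=CL^{23}/(\epsilon\tilde t)$ suffices.
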